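# Counting algebraic integers by house: four constants from one exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari and Huang counted the algebraic integers of fixed degree and bounded house in four classes: all, totally real, totally complex, and Perron. We give a short, self-contained proof that reads all four constants from one exponential in anticommuting variables. The proportion of Perron numbers follows from the Leibniz rule, without computing any volume.

## 1. The theorem and its history

Fix $N\ge1$ and put $M=N(N+1)/2$. Let $\Omega\subset\mathbb R^N$ be the set of real polynomials $z^N+a_1z^{N-1}+\dots+a_N$ with all roots in $|z|\le1$. It has three subsets:

- $\Omega^+$, where all roots are real;
- $\Omega^-$, where no root is real (for even $N$);
- $\Omega^P$, where one simple root has larger modulus than all the others. This *Perron* root is real and may have either sign.

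Let $A_N^*(X)$ count the irreducible monic integer polynomials of degree $N$ and type $*$ with all roots in $|z|\le X$. Here $*$ is blank, $+$, $-$ or $P$. Thus, as in the proof in [CH], algebraic integers are counted up to conjugacy. To count them individually, multiply by $N$. Put
$$w_k=2\,\frac{2\cdot4\cdots(2k)}{1\cdot3\cdots(2k+1)}=\frac{2^{2k+1}k!^2}{(2k+1)!}.$$

**Theorem** ([CH, Theorem 1.1]). *As $X\to\infty$,*
$$A_N^*(X)=D_N^*X^M\bigl(1+O(1/X)\bigr),$$
*where*
$$D_N=\prod_{k=0}^{N-1}w_{\lfloor k/2\rfloor},\qquad 
D_N^+=\prod_{k=0}^{N-1}\frac{w_k}{2^k},\qquad 
D_{2n}^-=2^{2n(n-1)}\binom{2n}{n}D_{2n}^+,$$
*and $D_N^P$ equals $D_N/N$ for odd $N$ and $D_N/(N+1)$ for even $N$.*

### Earlier proofs

The substance of the theorem is that $\operatorname{vol}\Omega^*=D_N^*$. The four volumes have been obtained by separate arguments.

- $D_N$ is due to Fam [F], who used the Schur–Cohn recursion. It also follows from Chern and Vaaler's work on Mahler measure [CV], which Sinclair [Si] recast using Pfaffians.
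- $D_N^+$ is a case of Selberg's integral [Se], and is obtained that way in [AP] and [CH]. DiPippo and Howe [DH] prove it by induction and a residue identity.
- The formula for $D_{2n}^-$ was conjectured by Akiyama and Pethő [AP]. It is proved in [CH] and by Kirschenhofer and Thuswaldner [KT]. Both expand a Vandermonde determinant over $S_{2n}$, regroup the terms into a Cauchy determinant, and compare with Selberg's value.
- $D_N^P$ is due to [CH]. They extend Fam's recursion to find the polynomial $\int_\Omega|f(0)|^{\alpha-1}f(T)\,df$ in every degree, and then sum its coefficients.

### What is new

The contribution is the proof. The Vandermonde and Cauchy determinants, which [CH] and [KT] already need for $D^-_{2n}$ alone, suffice for the whole theorem.

1. A new argument (§3) shows directly that
$$\frac{\operatorname{vol}\Omega^P}{\operatorname{vol}\Omega}=\frac{N-(N-1)+\dots\pm1}{N+(N-1)+\dots+1}.$$
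It evaluates neither volume, and it explains the dependence on parity.

2. The other three volumes are, up to scaling, the values of a single product at the sequences $k$, $(-1)^kk$ and $k^2$ (§4). The stated formulas follow by listing the factors.

The proof uses no Schur–Cohn theory, Selberg integral, moment formula or sum over permutations. Its only inputs are calculus, Newton's identities, the Vandermonde determinant and Gauss's lemma.

Several of the devices are known, although we prove what we use. The exponential in Lemma 1 is de Bruijn's formula [dB], extended to complex roots by Sinclair [Si]. See [LT] for algebraic treatments of de Bruijn's formula, and [GP] for a similar splitting by parity in random matrix theory. Lemma 2 is Cauchy's determinant. Scaling out the largest root is as in [DH] and [CH], and §5 is the standard lattice point argument.

## 2. One exponential

Work in the exterior algebra over $\mathbb C$ on $e_1,\dots,e_N$, so that $e_je_k=-e_ke_j$. Linear elements square to zero. Quadratic elements are central, and their exponentials are finite sums obeying the usual rules. Write $[F]$ for the coefficient of $e_1\cdots e_N$ in $F$.

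**Throughout, $p$ runs over the odd indices and $q$ over the even indices in $\{1,\dots,N\}$.**

With $v(z)=\sum_kz^{k-1}e_k$, the Vandermonde determinant reads
$$[v(\zeta_1)\cdots v(\zeta_N)]=\prod_{j<k}(\zeta_k-\zeta_j).$$

Outside a null set, each polynomial in $\Omega$ has a unique list of roots $x_1,\dots,x_r,z_1,\bar z_1,\dots,z_s,\bar z_s$ with $r+2s=N$ and
$$-1<x_1<\dots<x_r<1,\qquad 0<|z_j|<1,\qquad 0<\arg z_1<\dots<\arg z_s<\pi. \tag{1}$$
With area measure for the $z_j$, the absolute Jacobian of the map from roots to coefficients is
$$J=\Bigl[v(x_1)\cdots v(x_r)\prod_{j=1}^s2i\,v(z_j)v(\bar z_j)\Bigr]. \tag{2}$$

Indeed, by Newton's identities, the passage from the $a_k$ to the power sums $\frac1k\sum\zeta^k$ of the roots is triangular with diagonal $-1$. The derivatives of the vector of these sums with respect to $x$, $\operatorname{Re}z$, $\operatorname{Im}z$ are $v(x)$, $v(z)+v(\bar z)$, $iv(z)-iv(\bar z)$. So the Jacobian is $\pm J$. Also $J>0$, since the factors $x_k-x_j$ and $2i(\bar z_j-z_j)$ are positive and the other Vandermonde factors occur in nonzero conjugate pairs.

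Integrate the product inside the brackets in (2) over the region (1), and sum over *all* $r,s\ge0$. Call the result $\Phi$. Let $\Phi^+$ be the sum of the terms with $s=0$, and $\Phi^-$ the sum of those with $r=0$. Then
$$\Phi=\Phi^+\Phi^-,\qquad \operatorname{vol}\Omega=[\Phi],\qquad \operatorname{vol}\Omega^\pm=[\Phi^\pm].$$

**Lemma 1.** *We have $\Phi^+=(1+b)\exp\rho$, $\ \Phi^-=\exp\gamma$ and $\Phi=(1+b)\exp\omega$, where*
$$b=\sum_p\frac{2e_p}{p},\qquad 
\rho=\sum_{p,q}\frac{4e_pe_q}{p(q+p)},\qquad 
\gamma=\sum_{p,q}\frac{8e_pe_q}{q^2-p^2},\qquad 
\omega=\sum_{p,q}\frac{4e_pe_q}{p(q-p)}.$$

*Proof.* The factors $2i\,v(z_j)v(\bar z_j)$ commute, so ordering the arguments of the $z_j$ just divides their integral by $s!$. Hence $\Phi^-$ is the exponential of the integral of $2i\,v(z)v(\bar z)$ over the upper half disc. After collecting $e_ke_j=-e_je_k$, the coefficient of $e_je_k$ in this integral is
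$$\int_0^1\!\!\int_0^\pi4t^{j+k-1}\sin\bigl((k-j)\theta\bigr)\,d\theta\,dt=\frac{4\bigl(1-(-1)^{k-j}\bigr)}{k^2-j^2}.$$
So the integral is $\gamma$.

Let $R_r(t)$ be the integral of $v(x_1)\cdots v(x_r)$ over $-1<x_1<\dots<x_r<t$, with $R_0=1$. The sum $R=\sum_r R_r$ satisfies $R'=Rv$ and $R(-1)=1$, and these conditions determine it degree by degree. The function $(1+R_1)\exp R_2$ satisfies them too: since $R_1^2=0$, its derivative is $(v+R_1v)\exp R_2$. Hence
$$\Phi^+=(1+R_1(1))\exp R_2(1).$$
Clearly $R_1(1)=b$. The coefficient of $e_je_k$ in $R_2(1)$ is
$$\int_{-1}^1\!\int_{-1}^1\operatorname{sgn}(y-x)\,x^{j-1}y^{k-1}\,dx\,dy.$$
It vanishes when $j+k$ is even, by the symmetry $(x,y)\mapsto(-x,-y)$. For $(j,k)=(p,q)$ it equals $\int_{-1}^1\frac2p\,y^{p+q-1}dy=\frac4{p(q+p)}$. So $R_2(1)=\rho$.

Finally, $\rho+\gamma=\omega$. ∎

## 3. The Perron proportion

Suppose the Perron root is $x_r=t$ or $x_1=-t$, with $0<t<1$. The other roots are then $t$ times an arbitrary configuration (1) of $N-1$ roots. They account for $N-1$ real variables, and $J$ is homogeneous of degree $N(N-1)/2$. Rescaling therefore produces a factor $t^{M-1}$, and integrating over $t$ gives
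$$M\operatorname{vol}\Omega^P=[\Phi\,v(1)+v(-1)\,\Phi].$$
Write $v(\pm1)=A\pm B$, where $A=\sum_pe_p$ and $B=\sum_qe_q$. Since $b$ anticommutes with $A$ and $B$, Lemma 1 gives
$$M\operatorname{vol}\Omega^P=2\,[(A+bB)\exp\omega]. \tag{3}$$

Let $\delta$ be the linear map that multiplies each monomial $e_{k_1}\cdots e_{k_d}$ by $\sum_j(-1)^{k_j}k_j$. It obeys the Leibniz rule $\delta(FG)=(\delta F)G+F(\delta G)$. It multiplies $e_p$ by $-p$ and $e_pe_q$ by $q-p$, cancelling denominators in $b$ and $\omega$:
$$\delta b=-2A,\qquad \delta\omega=2bB.$$
As $b^2=0$, it follows that
$$\delta\Phi=2(-A+bB)\exp\omega.$$
The terms of $A\exp\omega$ have odd degree, and those of $bB\exp\omega$ have even degree. So (3) becomes
$$M\operatorname{vol}\Omega^P=(-1)^N[\delta\Phi]=\sum_{k=1}^N(-1)^{N-k}k\cdot[\Phi]=\lceil N/2\rceil\operatorname{vol}\Omega.$$
The ratio $\lceil N/2\rceil/M$ is $1/N$ for odd $N$ and $1/(N+1)$ for even $N$, as required.

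## 4. The other three volumes

We use two evident rules.

- **Scaling.** Replacing each $e_k$ by $c_ke_k$ multiplies $[F]$ by $c_1\cdots c_N$.
- **Elimination.** If $\ell,u$ are linear and $\kappa$ is quadratic, then $\ell\exp(\kappa-\ell u)=\ell\exp\kappa$, because $\ell^2=0$.

**Lemma 2** (Cauchy). *For distinct $y_1,\dots,y_N$, put $A=\sum_pe_p$ and $\kappa=\sum_{p,q}e_pe_q/(y_q-y_p)$. Then*
$$C(y_1,\dots,y_N):=[(1+A)\exp\kappa]=\prod_{j<k}(y_k-y_j)^{(-1)^{k-j}}.$$

*Proof.* The case $N=1$ is clear. For $j<N$ put $c_j=(y_N-y_j)^{(-1)^{N-j}}$. By induction and scaling, it suffices to turn the bracket into the one for $N-1$, with $c_je_j$ in place of $e_j$.

If $N$ is odd, the bracket is $[A\exp\kappa]$. Subtract $A\sum_qe_q/(y_q-y_N)$ from $\kappa$. This removes $e_N$ from $\kappa$, so $e_N$ must be supplied by $A$. For $p<N$, the coefficient of $e_pe_q$ becomes
$$\frac1{y_q-y_p}-\frac1{y_q-y_N}=\frac{c_pc_q}{y_q-y_p}.$$

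If $N$ is even, the bracket is $[\exp\kappa]$. Separate the terms containing $e_N$ by writing $\kappa=\kappa'+\ell e_N$, where $\ell=\sum_pc_pe_p$. The bracket is then the coefficient of $e_1\cdots e_{N-1}$ in $\ell\exp\kappa'$. Subtract $\ell\sum_{q<N}e_q$ from $\kappa'$. The coefficient of $e_pe_q$ becomes
$$\frac1{y_q-y_p}-\frac1{y_N-y_p}=\frac{c_pc_q}{y_q-y_p}.$$
In both cases we have reached the required form. ∎

Lemma 1 and scaling now give
$$\begin{aligned}
\operatorname{vol}\Omega&=\frac{2^N}{\prod p}\,C(1,2,3,\dots,N),\\
\operatorname{vol}\Omega^+&=\frac{2^N}{\prod p}\,C(-1,2,-3,\dots,(-1)^NN),\\
\operatorname{vol}\Omega^-&=8^n\,C(1,4,9,\dots,N^2)\qquad(N=2n).
\end{aligned}$$

Volumes are nonnegative, so we may ignore signs. For each $k$, collect the factors of $C$ whose larger index is $k$. In the first two lines, include also a factor $2$ and, if $k$ is odd, the factor $1/k$. Each number $k\pm j$ that occurs goes in the numerator if it is even and in the denominator if it is odd.

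**All polynomials.** The numbers that occur are $1,\dots,k-1$, together with $k$ if $k$ is odd. The $k$th factor is therefore $w_{\lfloor(k-1)/2\rfloor}$, and $\operatorname{vol}\Omega=D_N$.

**Totally real polynomials.** The even numbers in $(0,k)$ occur, and so do the odd numbers in $[k,2k)$. Multiply numerator and denominator by the odd numbers in $(0,k)$. The $k$th factor becomes
$$\frac{2\,(k-1)!}{1\cdot3\cdots(2k-1)}=\frac{w_{k-1}}{2^{k-1}},$$
so $\operatorname{vol}\Omega^+=D_N^+$.

**Totally complex polynomials.** Since $k^2-j^2=(k-j)(k+j)$, the numbers that occur are $1,\dots,2k-1$ with $k$ omitted. The $k$th factor is thus $w_{k-1}/2$, multiplied by $k$ if $k$ is odd and divided by $k$ if $k$ is even. Hence
$$\operatorname{vol}\Omega^-=2^n\,\frac{1\cdot3\cdots(2n-1)}{2\cdot4\cdots(2n)}\prod_{k=0}^{2n-1}w_k=2^{-n}\binom{2n}n\,2^{n(2n-1)}D_{2n}^+=D_{2n}^-.$$

Together with §3, this proves $\operatorname{vol}\Omega^*=D_N^*$ in all four cases.

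## 5. From volumes to counts

In the coordinates $x_j,|z_j|,\arg z_j$, each region (1) is a bounded open convex polytope. So is the part where $x_r$, or $-x_1$, is positive and exceeds the moduli of all other roots. The map $\phi$ from these coordinates to the coefficients is smooth on $\mathbb R^N$, and it is open on each polytope because $J>0$. Thus for each type $*$ there are finitely many polytopes $U$, each with its map $\phi$, such that
$$\bigcup\phi(U)\subset\Omega^*\subset\bigcup\phi(\overline U).$$
The left side is open and the right side is compact, so $\partial\Omega^*\subset\bigcup\phi(\partial U)$. Since $\phi$ is Lipschitz on bounded sets, this last union is covered by $O(\varepsilon^{1-N})$ balls of radius $\varepsilon$. It is therefore null, as used in §2, and its $\varepsilon$-neighbourhood has volume $O(\varepsilon)$.

The substitution $f(z)\mapsto X^{-N}f(Xz)$ identifies the monic integer polynomials of type $*$ having all roots in $|z|\le X$ with the points of $\Omega^*$ in the lattice $\prod_kX^{-k}\mathbb Z$. The boxes of this lattice have volume $X^{-M}$ and diameter $O(1/X)$. Those meeting $\partial\Omega^*$ have total volume $O(1/X)$, and every other box lies inside or outside $\Omega^*$. The number of these polynomials is therefore
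$$D_N^*X^M+O(X^{M-1}).$$

By Gauss's lemma, a reducible one is a product of monic integer polynomials of degrees $d$ and $N-d$, with $0<d<N$. The roots of both factors lie in $|z|\le X$, so their $k$th coefficients are $O(X^k)$. The number of such products is
$$O\bigl(X^{d(d+1)/2+(N-d)(N-d+1)/2}\bigr)=O\bigl(X^{M-d(N-d)}\bigr)=O(X^{M-1}).$$
This completes the proof of the theorem. ∎

## Appendix: the moment formula as a by-product

Nothing above depends on this appendix. It shows that the integral formula on which [CH] rests also follows from the two lemmas.

**Proposition** ([CH]). *Let $\alpha>0$ and $m=\lfloor N/2\rfloor$. Put $\lambda_i=\frac{2i+\alpha}{2m+\alpha}$ for even $N$ and $\lambda_i=\frac{2i+1}{2m+1}$ for odd $N$. Then*
$$\int_\Omega|f(0)|^{\alpha-1}f(T)\,df=D_N\Bigl(\prod_{p}\frac p{p+\alpha-1}\Bigr)\sum_{i=0}^m\lambda_i\frac{\binom{2i}i\binom{2m-2i}{m-i}}{\binom{2m}m}\,T^{N-2m+2i}.$$

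*Proof.* Use $N+1$ generators. Appending $v(T)$ to the product in (2) then gives the bracket $Jf(T)$. Put $a=\alpha-1$ and weight the vector $v(\zeta)$ of each root by $|\zeta|^a$. The proof of Lemma 1 is unchanged, except that $p,q$ become $p+a,q+a$ in the coefficients.

The coefficient of $T^{k-1}$ in the integral is $[\Phi e_k]$. Each monomial of $\Phi$ has as many odd indices as even ones, or one more. So $[\Phi e_k]=0$ unless $k=N+1-2m+2i$ with $0\le i\le m$.

For such $k$, apply Lemma 2 to the remaining generators, with $e_{N+1}$ in the position of $e_k$. If $k\le N$, this transposition changes the sign, but $C$ then has $N-k$ negative factors, an odd number. Hence
$$[\Phi e_k]=\frac{2^N\,C(1,\dots,N+1)}{\prod_{p\le N+1,\ p\ne k}(p+a)}\ \prod_{j\le N+1,\ j\ne k}|k-j|^{-(-1)^{k-j}}.$$
The last product is $4^{-m}\binom{2i}i\binom{2m-2i}{m-i}$, times $2i+1$ if $N$ is odd. By §4, the coefficient with $k=N+1$ is $D_N\prod_{p\le N}p/(p+a)$. Taking ratios with it gives the formula. ∎
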